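\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Frenkel's bound for $A_n^{++}$ in large rank, and the asymptotics of hyperbolic root multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Legros recently proved Frenkel's bound $\mult\alpha\le p_n(1-(\alpha,\alpha)/2)$ for the Kac--Moody algebra $A_n^{++}$ when $n=1$. We extend this theorem in two directions. First, we prove the bound for every root of $A_n^{++}$ for all but finitely many $n$, and determine the cases of equality. Second, for every symmetric hyperbolic algebra of rank at least three, we prove an asymptotic formula for $\mult\alpha$ that is uniform over all roots as $(\alpha,\alpha)\to-\infty$. For $A_1^{++}$ this replaces Frenkel's inequality by an estimate of the exact order. For $E_{10}$ it shows that the inequality fails by exponentially large factors.
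\end{abstract}

\paragraph*{AI disclosure}
This manuscript was produced by an AI system and has not been formally verified. It contains no machine computation of its own, but two cited theorems, from \cite{Leg} and \cite{BKRT}, are computer-assisted.

\tableofcontents

\section{Introduction}
The root multiplicities of an indefinite Kac--Moody algebra can be computed one at a time, but estimates valid for all roots are scarce. Put
\[
P(x)=\prod_{j\ge1}(1-x^j)^{-1},\qquad P(x)^n=\sum_{N\ge0}p_n(N)x^N.
\]
For an algebra whose Cartan matrix $A$ is symmetric, of rank $r=n+2$ and of Lorentzian signature, \emph{Frenkel's bound} \cite{F} is the inequality
\begin{equation}\label{eq:F}
R(\alpha):=\frac{\mult\alpha}{p_n(N)}\le1,\qquad N=1-\frac{(\alpha,\alpha)}2.
\end{equation}
Frenkel deduced it from the no-ghost theorem when $r=26$, and conjectured it for hyperbolic algebras. In any rank, Borcherds's lattice construction gives the weaker bound $p_{n+1}(N)-p_{n+1}(N-1)$ \cite{Bor}. Kac, Moody and Wakimoto found a root of $E_{10}$ that violates \eqref{eq:F} \cite{KMW}.

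The main test case has been the family $A_n^{++}$, which is Lorentzian for all $n$ and hyperbolic for $n\le7$. Its low levels were studied by Feingold and Frenkel \cite{FF} and by Kang and Melville \cite{KM}. Computations of Kleinschmidt, reported in \cite{CFL}, support \eqref{eq:F} for this family. Legros \cite{Leg} has now proved \eqref{eq:F} for $A_1^{++}$. As far as we know, $n=1$ and $n=24$ are the only cases settled so far.

On the asymptotic side, the growth of multiplicities along rays was considered by Kac and Peterson \cite[\S1.8]{KP}. We claim no novelty for the growth rate $\psi$ below, or for the expectation of a power correction to it. Kim and Lee \cite{KL} found the asymptotics of Niemann's upper bounds \cite{Nie}. We know of no earlier proof of a uniform asymptotic formula for the multiplicities themselves.

The \emph{level} of a root of $A_n^{++}$ is its coefficient at the overextending node.

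\begin{theorem}[Frenkel's inequality in large rank]\label{thm:rank}
There is $n_0$ such that, for $n\ge n_0$, every root of $A_n^{++}$ satisfies \eqref{eq:F}. Equality holds if $\alpha$ or $-\alpha$ is Weyl conjugate to a root of level $0$ or $1$. Every other root satisfies
\[
\mult\alpha\le\frac3{\sqrt n}\,p_n(N).
\]
\end{theorem}

The factor $n^{-1/2}$ is of the right order (Remark \ref{rem:sharp}). We have not computed $n_0$, and our estimates would make it very large. The cases $2\le n<n_0$, $n\ne24$, remain open.

Now let $A$ be symmetric and hyperbolic, with $r\ge3$ and root lattice $L$. Write $\ip\cdot\cdot=-(\cdot,\cdot)$ and $|y|=\ip yy^{1/2}$. Let $\cC\subset L_\R$ be the open light cone whose closure contains the positive imaginary roots. Let $\Omega$ be the interior of the set of $y\in\cC$ at which $\sum\mult(\alpha)e^{-\ip\alpha y}$, summed over those roots, converges. For $\xi\in\cC$ put
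\begin{equation}\label{eq:psi}
\psi(\xi)=\inf_{y\in\Omega}\ip\xi y,\qquad
\cA(\xi)=\frac{\sqrt{|\det A|}}{|\xi|}\det\Bigl(-\frac{\psi''(\xi)|_{\xi^\perp}}{2\pi}\Bigr)^{1/2},
\end{equation}
where the determinant is taken in an orthonormal basis of $\xi^\perp$. The boundary of $\Omega$ is the outermost real zero surface of an explicit function $G$ built from the Weyl group (Section \ref{sec:bulk}). Thus $\psi$ can be found without knowing any multiplicity.

\begin{theorem}[Uniform asymptotics]\label{thm:asym}
The function $\psi$ is real analytic on $\cC$, and $\cA(\xi)\asymp|\xi|^{-(r+1)/2}$. As $|\alpha|\to\infty$ in $L\cap\cC$, with no restriction on the direction of $\alpha$,
\[
\mult\alpha=(1+o(1))\,\cA(\alpha)\,e^{\psi(\alpha)}.
\]
\end{theorem}

A positive imaginary root is \emph{reduced} if $(\alpha,\alpha_i)\le0$ for all $i$. A \emph{cusp} is the ray through the null root of an affine subdiagram. Put $\kappa=\pi\sqrt{n/3}$.

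\begin{corollary}\label{cor}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item For $A_1^{++}$, put $\omega(\alpha)=\kappa|\alpha|-\psi(\alpha)$. All reduced roots of level $\ell\ge1$ satisfy
\[
\mult\alpha\asymp e^{-\omega(\alpha)}p_1(N),\qquad\omega(\alpha)\asymp\ell.
\]
The limit points of $R(\alpha)$ as $N\to\infty$ are exactly $0$ and the numbers $2^{-j/2}$, $j\ge0$.
\item For $E_{10}$, $R(\alpha)$ grows exponentially along every rational ray in a nonempty open cone.
\item For every other symmetric hyperbolic algebra of rank at least three, \eqref{eq:F} holds for the reduced roots in a conical neighbourhood of each cusp.
\end{enumerate}
\end{corollary}

Part (i) uses Legros's theorem. His estimates already contain an upper bound for $R(\alpha)$ that decays exponentially in $\ell$. What is new in (i) is the exact exponent and the matching lower bound.

The proofs divide as follows. In (i)--(iii) below, $\alpha$ is a reduced root of $A_n^{++}$ of level $\ell\ge2$, $n$ is large, $K$ is a large absolute constant, and $\lambda=p_n(N)/(p_n(N+1)-p_n(N))$.

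\begin{proposition}\label{prop:plan}
Together with Section \ref{sec:geom}, the following statements imply both theorems.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item (Section \ref{sec:ferm}) If $N<n^{1/5}$, then $R(\alpha)=O(n^{-3/5})$.
\item (Section \ref{sec:ferm}) If $N\ge n^{1/5}$ and $\ell\ge K(1+\lambda)$, then $R(\alpha)\le e^{-cn^{1/5}}$.
\item (Section \ref{sec:free}) If $N\ge n^{1/5}$ and $\ell<K(1+\lambda)$, then $R(\alpha)\le3/\sqrt n$.
\item (Sections \ref{sec:cusp} and \ref{sec:bulk}) In the hyperbolic case, $f_\alpha:=\sum_{m\ge1}\mult(\alpha/m)/m$ is asymptotic to $\cA(\alpha)e^{\psi(\alpha)}$, both near each cusp and on each compact set of directions in $\cC$.
\end{enumerate}
\end{proposition}

Step (iii) builds on the free Lie estimate of \cite[Section 4]{Leg}. Steps (i) and (ii) count fermions in the lattice vertex algebra, in the spirit of quasi-particle bounds \cite{FS}. Step (iv) uses the smooth-point method of \cite{PW}. Its main input is a simple-zero lemma, which we obtain from the differential equation behind Peterson's recurrence \cite[Exercises 11.11--11.12]{Kac}.

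Throughout, $c$ and $C$ are positive constants that may change from line to line. They are absolute in Sections \ref{sec:geom}--\ref{sec:free} and may depend on $A$ afterwards.

\section{Root geometry and Weyl reduction}\label{sec:geom}
\subsection{Conventions and the low levels}
Let $X_n$ be a simply laced finite root system, with root lattice $Q$ of determinant $\Delta$. Let $\delta$ be the null root of $X_n^{(1)}$. A root of $X_n^{++}$ has the form
\[
\alpha=\ell\alpha_{-1}+d\delta+s,\quad s\in Q,\qquad M:=N-1=\ell d-\ell^2-s^2/2,
\]
where $s^2=(s,s)$. Up to sign, every imaginary root is conjugate to a reduced one \cite[Chapter 5]{Kac}.

Real roots have multiplicity $1=p_n(0)$. Imaginary roots of level zero have multiplicity $n=p_n(1)$. Level one is the basic module, with character $P(q)^n\sum_sq^{s^2/2}z^s$, so its multiplicities are $p_n(N)$. Thus \eqref{eq:F} is an equality at levels $0$ and $1$, and Theorem \ref{thm:rank} follows from Proposition \ref{prop:plan}(i)--(iii).

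\subsection{The shape of a reduced root}
Until the end of Section \ref{sec:free}, we take $Q=\{s\in\Z^{n+1}:\sum s_a=0\}$, and $\alpha$ is reduced with $\ell\ge2$. Put
\[
u=\max s_a,\qquad w=-\min s_a,\qquad\Sigma=\tfrac12\sum|s_a|,\qquad\epsilon=d-\Sigma.
\]
Reducedness gives $d\ge2\ell$ and $u+w\le\ell$. The number $\epsilon$ is the least coefficient of an affine simple root in $\alpha$, so $\epsilon\ge0$. Expanding the right side verifies
\begin{equation}\label{eq:five}
2M=\ell(d-2\ell)+\ell\epsilon+(\ell-u-w)\Sigma+\sum_{s_a>0}s_a(u-s_a)+\sum_{s_a<0}|s_a|(w-|s_a|).
\end{equation}
All five terms are nonnegative. In particular,
\begin{equation}\label{eq:eps}
\epsilon\le2M/\ell\le N-1.
\end{equation}

\begin{lemma}\label{lem:slopes}
For each integer $m\ge48$, fewer than $4m$ coordinates satisfy $s_a^2>16M/m$.
\end{lemma}
\begin{proof}
Otherwise $2m$ such coordinates have the same sign. By the symmetry of \eqref{eq:five} we may take them positive. Let $\tau$ be the least of them, so that $m\tau^2>16M$. If $m$ of them are at most $u/2$, the fourth term gives $2M\ge m\tau^2$, a contradiction. Hence $m$ of them exceed $u/2$. Then $mu\le2d$ and $m\tau^2\le2ud$, so it suffices to prove $ud\le8M$.

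If $d\ge3\ell$, the first term gives $2M\ge ud/3$. If $w\le\ell-2u$, the second and third terms give $2M\ge ud$.

In the remaining case $u<\ell/8$, so $w>6u$ and $w>d/4$. Since $2u\le2\ell-2w<4u$, the distance from $2\ell$ to $w\Z$ is at least $2u$. On the other hand,
\[
2\ell=\sum_{s_a<0}|s_a|+\epsilon-(d-2\ell),
\]
and each $|s_a|$ in this sum lies within $2|s_a|(w-|s_a|)/w$ of $\{0,w\}$. By \eqref{eq:five}, the distance is at most $4M/w$. Thus $ud\le4uw\le8M$.
\end{proof}

Taking $m=48+16M$, and then $m=\lfloor n/8\rfloor$ with $n$ large, we obtain
\begin{equation}\label{eq:shape}
\#\{a:s_a\ne0\}\le192N,\qquad\#\{a:s_a^2\le130M/n\}\ge n/2.
\end{equation}

\section{The fermionic bound}\label{sec:ferm}
\subsection{Counting fermions}
Write $(x)_t=\prod_{j=1}^t(1-x^j)$, and for $\sigma\ge0$ set
\[
\varphi_\sigma(x,z)=\sum_{t\ge0}\frac{z^tx^{t(t+\sigma)}}{(x)_t(x)_{t+\sigma}}.
\]
The Durfee rectangle identity states that $\varphi_\sigma(x,1)=P(x)$.

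\begin{lemma}\label{lem:ferm}
$\displaystyle\mult\alpha\le\sum_{j\le\epsilon}[x^Nz^j]\;P(x)^2\prod_{a=1}^{n+1}\varphi_{|s_a|}(x,z)$.
\end{lemma}
\begin{proof}
Let $V_L$ be the vertex algebra of the root lattice and $T$ its translation operator. The space $V_L/TV_L$ is a Lie algebra under $[v,v']=v_{(0)}v'$. There is a homomorphism from the Kac--Moody algebra into it that sends $e_i$ to $\pm e^{\alpha_i}$ \cite{Bor,F}. It is injective because $\det A\neq0$, so the algebra is simple.

The positive-level subalgebra is the ideal of $\mathfrak n_+$ generated by $e_{-1}$. Hence $\mult\alpha$ is at most the dimension of the span of the vectors
\begin{equation}\label{eq:mon}
e^{\alpha_{i_1}}_{(0)}\cdots e^{\alpha_{i_k}}_{(0)}e^{\alpha_{-1}}
\end{equation}
of charge $\alpha$. They have conformal weight $1$, and exactly $d$ of the indices are $0$.

Write $V_L=V_Q\otimes V_{L'}$, where $L'=\Z\alpha_{-1}+\Z\delta$. Embed $V_Q$ in $V_{\Z^{n+1}}$, the Fock space of $n+1$ pairs of free fermions $\Psi_a^\pm$. The vertex operators of the roots of $Q$ become $\pm\Psi_a^+\Psi_b^-$. Filter the Fock space by the number of fermionic creation operators.

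For $i\ge1$, the zero mode $e^{\alpha_i}_{(0)}$ preserves this number. The operator $e^{\alpha_{-1}}_{(0)}$ acts only on $V_{L'}$. The operator $e^{\alpha_0}_{(0)}$ is quadratic in the fermions, so it raises the number by at most $2$. Therefore \eqref{eq:mon} involves at most $2d$ fermions.

A state of charge $s_a$ in the $a$th pair has $t_a$ fermions of one sign and $t_a+|s_a|$ of the other. Its energy is counted by $x^{s_a^2/2}x^{t_a(t_a+|s_a|)}/((x)_{t_a}(x)_{t_a+|s_a|})$. The bound of $2d$ fermions reads $\sum t_a\le\epsilon$. The oscillators of $L'$ contribute $P(x)^2$, and conformal weight $1$ selects the coefficient of $x^N$.
\end{proof}

The same embedding, without the filtration, gives
\begin{equation}\label{eq:crude}
\mult\alpha\le p_r(N)\le e^{\pi\sqrt{2rN/3}}
\end{equation}
for every indecomposable, nondegenerate symmetric Cartan matrix of rank $r$.

\subsection{Small norm}
\begin{proof}[Proof of Proposition \ref{prop:plan}(i)]
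Without the restriction $j\le\epsilon$, the sum in Lemma \ref{lem:ferm} would be $p_{n+3}(N)$. By \eqref{eq:eps}, it omits the terms in which $t_a=1$ for $N$ indices with $s_a=0$, and $t_a=0$ elsewhere. By \eqref{eq:shape} there are at least $(n-193N)^N/N!$ such terms, and each contributes $1$.

The divisor sum satisfies $\sigma_1(j)\le3^{j-1}$, so $P(x)^k$ is coefficientwise at most $(1-3x)^{-k/3}$. Hence $p_{n+3}(N)\le(n+3N)^N/N!$. Also $p_n(N)\ge n^N/N!$. Therefore
\[
R(\alpha)\le(1+3N/n)^N-(1-193N/n)^N=O(N^2/n).\qedhere
\]
\end{proof}

\subsection{A lower bound for the partition function}
We use two published facts.
\begin{itemize}
\item For $n\ge3$, the sequence $p_n(k)$ is log-concave in $k$ \cite[Corollary 1.4]{BKRT}.
\item An integer-valued log-concave variable of variance $V$ has an atom of mass at least $(1+12V)^{-1/2}$ \cite[Theorem 1.1]{BMM}.
\end{itemize}
Put $x=e^{-b}=p_n(N)/p_n(N+1)$, so that $\lambda=x/(1-x)$. Then $N$ is a mode of the distribution $p_n(k)x^k/P(x)^n$. Its variance is $n\sum_kk^2/(4\sinh^2(kb/2))$, which is at most $\pi^2n/(3b^3)$ by comparison with an integral. Hence
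\begin{equation}\label{eq:low}
p_n(N)\ge\Gamma^{-1}P(x)^nx^{-N},\qquad\Gamma=(1+4\pi^2n/b^3)^{1/2}.
\end{equation}
Insert the mode inequality $p_n(N-j)\le p_n(N)x^j$ into $Np_n(N)=n\sum_j\sigma_1(j)p_n(N-j)$. This gives
\begin{equation}\label{eq:mean}
N\le\sum_{k\ge1}\frac n{4\sinh^2(kb/2)}\le\frac{\pi^2}6n\lambda(1+\lambda)\le\frac{\pi^2n}{6b^2}.
\end{equation}
Also $\lambda\le\log P(x)\le2\lambda$ and $1/b\le1+\lambda$. When $N\ge n^{1/5}$, it follows that
\begin{equation}\label{eq:large}
n\lambda\ge n^{1/5}/4,\qquad\log\Gamma=o(n\lambda)\quad\text{uniformly as }n\to\infty.
\end{equation}

\subsection{High level}
Let $\mathsf e_t$ be the elementary symmetric functions. A positive sequence $\mathbf a$ with sum $S$ has $\mathsf e_t(\mathbf a)\le S^t/t!$, so
\begin{equation}\label{eq:elem}
\sum_t\mathsf e_t(\mathbf a)^2\le\exp\min(S^2,2S).
\end{equation}
For $\mathbf b=(x^{1/2},x^{3/2},\dots)$ we have $\mathsf e_t(\mathbf b)=x^{t^2/2}/(x)_t$ and $S^2=\lambda(1+\lambda)$.

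\begin{proof}[Proof of Proposition \ref{prop:plan}(ii)]
Let $0<z<1$. We have $(x)_{t+\sigma}\ge(x)_t(x)_\sigma$ and $1/(x)_\sigma\le P(x)e^{-x^\sigma\lambda}$. Applying \eqref{eq:elem} to $\sqrt z\,\mathbf b$, separately for $\lambda\le1$ and $\lambda\ge1$, gives
\[
\varphi_\sigma(x,z)\le P(x)\exp\bigl((3\sqrt z-x^\sigma)\lambda\bigr).
\]
By \eqref{eq:shape} and \eqref{eq:mean}, at least $n/2$ coordinates have $x^{|s_a|}\ge c_0:=e^{-15}$. Choose $z$ with $3\sqrt z=c_0/2$. For the other coordinates use $\varphi_\sigma(x,z)\le P(x)$. Lemma \ref{lem:ferm} and \eqref{eq:low} now give
\[
R(\alpha)\le\Gamma\,P(x)^3z^{-\epsilon}e^{-c_0n\lambda/4}.
\]
By \eqref{eq:eps} and \eqref{eq:mean}, $\epsilon\le4n\lambda/K$. Fix $K=32\log(1/z)/c_0$. Then $\log R(\alpha)\le-(c_0/8-o(1))n\lambda$, and \eqref{eq:large} completes the proof.
\end{proof}

\section{The free Lie bound}\label{sec:free}
Keep $x$, $b$ and $\lambda$ as above. Put $\beta=\ell b$, $q=e^{-\beta}=x^\ell$, and
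\[
\vartheta_\ell(\beta)=\sum_{\substack{m\in\Z^\ell\\m_1+\dots+m_\ell=0}}e^{-\beta m^2/2}.
\]

\subsection{The common estimate}
The positive levels form a quotient of the free Lie algebra on level one. The argument of \cite[Lemma 4.1]{Leg} therefore gives
\[
\mult\alpha\le\frac1\ell[q^d]P(q)^{n\ell}\Theta(q),\qquad
\Theta(q)=\sum_{\substack{s^{(1)},\dots,s^{(\ell)}\in Q\\s^{(1)}+\dots+s^{(\ell)}=s}}q^{\sum_i(s^{(i)},s^{(i)})/2}.
\]
By Cauchy's formula, the coefficient is at most $Iq^{-d}P(q)^{n\ell}\Theta(q)$, where $I\le1$ is the mean of $|P(qe^{i\theta})/P(q)|^{n\ell}$. For $\beta\le1/10$, \cite[Lemma 4.3]{Leg} states that $I\le1.01\beta^{3/2}/\sqrt{3\pi n\ell}$.

The series $q^{-s^2/2\ell}\Theta(q)$ is a Gaussian sum over a translate of the lattice $A_n\otimes A_{\ell-1}$. The Gram--Schmidt vectors of the simple roots of $A_n$ have squared lengths $1+1/j$. By Poisson summation, a Gaussian sum over a translate of a lattice is at most the sum over the lattice itself. Summing over the $n$ copies of $A_{\ell-1}$ in turn gives
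\[
q^{-s^2/2\ell}\Theta(q)\le\prod_{j=1}^n\vartheta_\ell((1+1/j)\beta).
\]
Since $q^{-d+s^2/2\ell}=x^{-N}e^{\ell\beta-b}$, the bound \eqref{eq:low} yields
\begin{equation}\label{eq:common}
R(\alpha)\le\frac{I\Gamma}\ell\,e^{\ell\beta-b}\prod_{j=1}^n\frac{\vartheta_\ell((1+1/j)\beta)P(q)^\ell}{P(x)}.
\end{equation}

\subsection{Small $\beta$}
\begin{lemma}\label{lem:small}
There is an absolute $\beta_1\le1/10$ such that $R(\alpha)\le3(n+1)^{-(\ell-1)/2}$ whenever $\beta\le\beta_1$ and $n\ge48$.
\end{lemma}
\begin{proof}
Apply Gram--Schmidt to $A_{\ell-1}$, and then the one-dimensional Poisson formula. For $\beta'\le2\beta$ this gives
\[
\vartheta_\ell(\beta')\le\ell^{-1/2}(2\pi/\beta')^{(\ell-1)/2}\exp\bigl(C\ell e^{-\pi^2/(2\beta)}\bigr).
\]
The transformation of the eta function gives
\[
\frac{P(q)^\ell}{P(x)}\le\ell^{1/2}(\beta/2\pi)^{(\ell-1)/2}e^{-(\ell\beta-b)/24}P(e^{-4\pi^2/\beta})^\ell.
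\]
Now $\prod_j(1+1/j)=n+1$ and $\ell\beta-b\ge3\ell\beta/4$. For small $\beta$, the product in \eqref{eq:common} is therefore at most
\[
(n+1)^{-(\ell-1)/2}e^{-n(\ell\beta-b)/48}.
\]
This absorbs $e^{\ell\beta-b}$. Finally, $I\Gamma/\ell\le1.01\sqrt{(4\pi^2+b^3/n)/3\pi}<3$.
\end{proof}

\subsection{The remaining values of $\beta$}
\begin{lemma}\label{lem:gap}
For $\ell\ge2$ and $\beta\ge\beta_1$, we have $\vartheta_\ell(\beta)P(q)^\ell\le e^{-c\lambda}P(x)$.
\end{lemma}
\begin{proof}
Let $\mathbf a$ list each of $q^{1/2},q^{3/2},\dots$ exactly $\ell$ times. Taking constant terms in powers of Jacobi's triple product, as in \cite{An}, gives
\[
\vartheta_\ell(\beta)P(q)^\ell=\sum_t\mathsf e_t(\mathbf a)^2,\qquad P(x)=\sum_t\mathsf e_t(\mathbf b)^2.
\]

Suppose first that $\beta\ge20$. The sum $S$ of $\mathbf a$ is at most $2\ell e^{-\beta/2}$. If $b\le1$, then $\lambda\ge\ell/2\beta$, so $2S\le\lambda/2$. If $b>1$, then $\ell<\beta$ and $\lambda\ge e^{-\beta/2}$, so $S^2\le\lambda/2$. In both cases the claim follows from \eqref{eq:elem} and $P(x)\ge e^\lambda$.

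Now let $\beta_1\le\beta\le20$, so that $\lambda\le\ell/\beta_1$. The midpoint rule underestimates the integral of a strictly convex function, so
\[
\frac1\ell\log\sum_t\mathsf e_t(\mathbf a)^2\le2\sum_{k\ge1}\log(1+q^{k-1/2})<\frac2\beta\int_0^\infty\log(1+e^{-t})\,dt=\frac{\pi^2}{6\beta}.
\]
Since $\ell^{-1}\log P(x)\to\pi^2/6\beta$ uniformly as $\ell\to\infty$, this settles all large $\ell$.

For each of the finitely many other $\ell$, continuity reduces the claim to a strict inequality. The sequence $\mathbf a$ arises from $\mathbf b$ by replacing each block of $\ell$ consecutive entries by their geometric mean. The function $\mathsf e_t$ is symmetric, and is convex in the logarithms of its arguments. Hence $\mathsf e_t(\mathbf a)\le\mathsf e_t(\mathbf b)$, strictly for $t=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plan}(iii)]
If $\beta\le\beta_1$, use Lemma \ref{lem:small}. Otherwise \eqref{eq:common}, Lemma \ref{lem:gap} and the monotonicity of $\vartheta_\ell$ give
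\[
\log R(\alpha)\le\log\Gamma+b\ell^2-cn\lambda.
\]
Here $b=\log(1+1/\lambda)$ and $\ell<K(1+\lambda)$. So $b\ell^2\le4K^2\lambda$ if $\lambda\ge1$, and $b\ell^2\le4K^2\log(1+4n)$ if $\lambda\le1$. By \eqref{eq:large}, $R(\alpha)\le e^{-cn^{1/5}}$ for large $n$.
\end{proof}

This completes the proof of Theorem \ref{thm:rank}.

\section{The denominator near a cusp}\label{sec:cusp}
\subsection{Conventions}
From now on $A$ is symmetric and hyperbolic, with $r=n+2\ge3$. We use the following facts \cite[Chapter 5]{Kac}.
\begin{itemize}
\item The positive imaginary roots are the nonzero points of $L\cap\overline\cC$.
\item The chamber $\cF=\{y:\ip{\alpha_i}y\ge0\text{ for all }i\}$ lies in $\overline\cC$, and its Weyl translates cover $\cC$.
\item The null rays of $\cF$ are the cusps.
\end{itemize}
There is at least one cusp, since a connected graph that is not Dynkin contains an affine one when its edges have multiplicity at most two.

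Define $\rho\in\cC$ by $\ip\rho{\alpha_i}=1$ for all $i$, and put
\[
F(y)=\sum_{\alpha\in L\cap\overline\cC,\ \alpha\ne0}f_\alpha e^{-\ip\alpha y}.
\]
Then $\Omega$ is the interior of the set in $\cC$ where $F$ is finite. It is convex and Weyl invariant, and $\Omega+\overline\cC\subset\Omega$. By \eqref{eq:crude} and $\ip\alpha y\ge|\alpha||y|$,
\begin{equation}\label{eq:contains}
\Omega\supset\{y\in\cC:|y|>\pi\sqrt{r/3}\}.
\end{equation}

We also need a second form of $\cA$. Let $\phi:L\to\Z$ be a surjective homomorphism with $\phi(\xi)>0$. By homogeneity, $\psi''(\xi)$ descends to $L_\R/\R\xi$. Comparing volumes gives
\begin{equation}\label{eq:A2}
\cA(\xi)=\phi(\xi)^{-1}\det\bigl(-\psi''(\xi)|_{\ker\phi}/2\pi\bigr)^{1/2},
\end{equation}
with the determinant taken in a $\Z$-basis of $\ker\phi$.

Fix a cusp. Let $X_n^{(1)}$ be its affine subdiagram, with null root $\delta$ and finite root lattice $Q$. Let $\alpha_j$ be the remaining simple root, and put $k=\ip{\alpha_j}\delta$. Use the coordinates
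\[
\alpha=\ell\alpha_j+d\delta+s,\qquad\ip\alpha y=\ell\tau+d\beta+(s,\zeta),\qquad t=e^{-\tau}.
\]
On $\cF$ we have $\|s\|=O(\ell)$ and $\|\zeta\|=O(\beta)$. Conical neighbourhoods of the cusp in $\cF$ are given by $d\ge C\ell$. Put
\[
D(t)=\prod_{\ell(\alpha)>0}(1-e^{-\ip\alpha y})^{\mult\alpha}=1-tv+\sum_{\ell\ge2}D_\ell t^\ell,\qquad-\log D=\sum_{\ell\ge1}F_\ell t^\ell.
\]
Here $v(\beta,\zeta)$ is the character of level one, which is an irreducible integrable module of affine level $k$. Also $F_\ell=\sum_{d,s}f_\alpha e^{-d\beta-(s,\zeta)}$.

\subsection{Character estimates}
Let $U$ be an irreducible integrable lowest-weight module of affine level $k$, whose lowest weight has finite part $\mu$. Let $U_{d,s}$ be the weight space displaced from the lowest one by $d\delta+s$. The string function $\sum_d\dim U_{d,s}\,e^{-\beta(d-(s+\mu)^2/2k)}$ depends only on $s$ modulo $kQ$.

By the transformation law and asymptotics of Kac and Peterson (\cite{KP}; \cite[\S\S13.10, 13.14]{Kac}), this function equals
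\[
A_U\,\beta^{n/2}e^{\mathsf c_k\pi^2/6\beta+B_U\beta}\bigl(1+O(e^{-c/|\beta|})\bigr),\qquad\mathsf c_k=\frac{k\dim X_n}{k+h^\vee},
\]
as $\beta\to0$ with $|\arg\beta|\le\pi/4$. The constants $A_U>0$ and $B_U\in\R$ do not depend on $s$.

Poisson summation over $s$ then shows that, for $\Re\zeta=O(|\beta|)$, the character of $U$ is
\begin{equation}\label{eq:char}
A'_U\,e^{\mathsf c_k\pi^2/6\beta+B_U\beta+(\mu,\zeta)}\Bigl(\sum_{\nu\in Q^*}\chi_\nu e^{k(\zeta+2\pi i\nu)^2/2\beta}+O(e^{-c/|\beta|})\Bigr),
\end{equation}
where $|\chi_\nu|=1$ and $\chi_0=1$. When $U$ is level one, write the term $\nu=0$ as $e^{g_0}$, so that
\[
g_0(\beta,\zeta)=\frac{\mathsf c_k\pi^2/6+k\zeta^2/2}\beta+B_U\beta+(\mu,\zeta)+\log A'_U.
\]

Fix a large constant $B$ and a real point $(\beta,\zeta)$ with $\|\zeta\|\le B\beta$. Put $Z=e^{\mathsf c_k\pi^2/6\beta}$. Let $\cU$ be the set of complex $(\beta',\zeta')$ with
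\[
|\Re\beta'-\beta|\le\eta\beta,\quad\|\Re\zeta'\|\le2B\beta,\qquad|\Im\beta'|\le\eta\beta,\quad\|\Im\zeta'\|\le\eta.
\]
Let $\mathcal M$ be the set of real $(\theta,\phi)$ with $|\theta|\le\eta\beta/2$ and $\|\phi\|\le\eta/2$.

\begin{lemma}\label{lem:chars}
There are $c_1,\eta,c_2>0$ such that the following hold for small $\beta$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item $|D_\ell|\le(e^{-4c_1/\beta}Z)^\ell$ for $\ell\ge2$, whenever the real parts are as in $\cU$.
\item On $\cU$, $v=\exp(g_0+O(e^{-c_1/\beta}))$ and $|v|\ge e^{-c_1/\beta}Z$.
\item $|v(\beta+i\theta,\zeta+i\phi)|\le e^{-c_2/\beta}Z$ if $(\theta,\phi)\notin\mathcal M$ modulo $2\pi(\Z\times Q^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By the Garland--Lepowsky formula \cite{GL}, $D_\ell$ is a signed sum of characters of irreducible integrable modules of affine level $k\ell$. Their lowest weights are distinct vectors $w\rho-\rho=\ell\alpha_j+d\delta+s$, with $d\ge0$ and $\|s\|=O(\ell)$. Since $|w\rho|=|\rho|$, the pair $(\ell,s)$ determines $d$. So there are $O(\ell^n)$ terms.

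Fundamental weights have level at most $6$. Each lowest weight is therefore, modulo $\delta$, a sum of at most $\ell$ antidominant weights with levels in $(k,2k+6]$. Its character is dominated by the product of their characters, and only finitely many characters occur as factors. Apply \eqref{eq:char} to each factor at the real parts. Since $\mathsf c_k/k$ is strictly decreasing in $k$,
\[
|D_\ell|\le C^\ell\exp\Bigl(k\ell\,\frac{\mathsf c_{k+1}}{k+1}\,\frac{\pi^2}{6(1-\eta)\beta}\Bigr).
\]
This proves (a) for a fixed $c_1$ and all small $\eta$.

(b) For small $\eta$, the term $\nu=0$ in the bracket of \eqref{eq:char} has modulus at least $ce^{-C\eta^2/\beta}$ on $\cU$. The rest of the bracket is $O(e^{-c/\beta})$. Decrease $c_1$, and then $\eta$, as needed.

(c) If $|\theta|\le\eta\beta/2$, then $\phi$ is at distance at least $\eta/2$ from $2\pi Q^*$. In that case the whole bracket in \eqref{eq:char} is $O(e^{-c/\beta})$.

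Suppose instead that $\eta\beta/2\le|\theta|\le\pi$. The module is free over the creation operators of the Heisenberg subalgebra, so $v/P(e^{-\beta})^n$ has nonnegative coefficients. It remains to use $v(\beta,\zeta)=O(Z)$ and
\[
\log\Bigl|\frac{P(e^{-\beta})}{P(e^{-\beta-i\theta})}\Bigr|\ge\sum_{m\ge1}e^{-m\beta}(1-\cos m\theta)\ge\frac c\beta.\qedhere
\]
\end{proof}

\subsection{The dominant zero}
On $\cU$, consider the circle $|t|=e^{3c_1/\beta}/Z$. There $|tv|\ge e^{2c_1/\beta}$, while $\sum_{\ell\ge2}\ell|D_\ell t^\ell|$ is exponentially small. By Rouch\'e's theorem, $D$ has exactly one zero inside the circle. Write it as $t=e^{-g}$. Then $g$ is holomorphic, and
\begin{equation}\label{eq:g}
g=g_0+O(e^{-c/\beta}),\qquad\ell F_\ell=e^{\ell g}+O\bigl((e^{-c/\beta}Z)^\ell\bigr).
\end{equation}
The second formula comes from integrating $t^{-\ell}D'/D$ over the circle. By Cauchy's estimates, the first formula may be differentiated any fixed number of times in the interior of $\cU$.

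At the points in Lemma \ref{lem:chars}(c), we have $|D-1|\le1/2$ on a disc $|t|\le e^{c/\beta}/Z$. So at those points
\begin{equation}\label{eq:minor}
\ell F_\ell=O\bigl((e^{-c/\beta}Z)^\ell\bigr).
\end{equation}

\begin{lemma}\label{lem:away}
For small $\beta$ and $\|\zeta\|\le B\beta$, a real point $y$ lies in $\Omega$ if and only if $\tau>g(\beta,\zeta)$. Moreover $|y|\ge c$ on $\Omega$, so $\overline\Omega\subset\cC$.
\end{lemma}
\begin{proof}
By \eqref{eq:g}, $\sum F_\ell t^\ell$ converges exactly when $\tau>g$. This series differs from $F$ by the imaginary roots of level zero and the real roots of positive level. The former contribute a convergent series. The latter satisfy $s^2\le C(\ell d+\ell^2)$, hence $|(s,\zeta)|\le d\beta/2+C\ell\beta$. So they contribute a convergent series when $\tau\ge1$. Since $g\asymp1/\beta$ and $|y|^2=2\tau\beta/k+O(\beta^2)$, the first claim follows.

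For the second claim, take $y\in\Omega\cap\cF$. Write $y=\sum y_i\varpi_i$ in the basis dual to the simple roots, so that $|y|^2=\sum y_i\ip{\varpi_i}y$ with nonnegative terms. If $\beta$ is small for some cusp, then $|y|^2\ge\tau\beta/k\ge c$. Otherwise $\sum y_i$ and all the $\ip{\varpi_i}y$ are bounded below.
\end{proof}

\begin{proposition}\label{prop:cusp}
There is $C_0$ such that $f_\alpha\sim\cA(\alpha)e^{\psi(\alpha)}$ as $|\alpha|\to\infty$ among reduced roots with $d\ge C_0\ell>0$. In this region $\cA(\alpha)\asymp|\alpha|^{-(r+1)/2}$.
\end{proposition}
\begin{proof}
The function $\ell g_0+d\beta+(s,\zeta)$ has a critical point with $\beta\asymp\sqrt{\ell/d}$ and $\zeta=-\beta(s+\ell\mu)/k\ell=O(\beta)$. There $g_0''$ is comparable to $\operatorname{diag}(\beta^{-3},\beta^{-1},\dots,\beta^{-1})$. By \eqref{eq:g}, the function $\ell g+d\beta+(s,\zeta)$ has a critical point exponentially close to it. By Lemma \ref{lem:away} and the convexity of $\Omega$, its critical value is $\psi(\alpha)$. Legendre duality gives $-\psi''|_{\ell=0}=(\ell g'')^{-1}$.

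Extract $f_\alpha$ from $F_\ell$ by integrating over the torus through this critical point. In the variables $(\theta/\beta,\phi)$ on $\mathcal M$, the function $\beta g(\beta+i\theta,\zeta+i\phi)$ has uniformly bounded derivatives. The explicit form of $g_0$ gives
\[
\Re g(\beta+i\theta,\zeta+i\phi)-g(\beta,\zeta)\le-\frac c\beta\bigl((\theta/\beta)^2+\|\phi\|^2\bigr).
\]
Laplace's method therefore applies uniformly, with large parameter $\ell/\beta\asymp|\alpha|$. Since $e^{g}\asymp Z$ at the critical point, the errors in \eqref{eq:g} and \eqref{eq:minor} are relatively $O(e^{-c\ell/\beta})$. We obtain
\begin{equation}\label{eq:cuspasym}
f_\alpha\sim\ell^{-1}\det(2\pi\ell g'')^{-1/2}e^{\psi(\alpha)},
\end{equation}
with the determinant taken in lattice coordinates. By \eqref{eq:A2} the prefactor is $\cA(\alpha)$. Its order is $(\beta/\ell)^{(n+3)/2}$.
\end{proof}

\section{The denominator away from the cusps}\label{sec:bulk}
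\subsection{A holomorphic quotient}
On the tube $\cC+iL_\R$ define
\[
\Phi(y)=\sum_{w\in W}\det(w)e^{-\ip{w\rho}y},\qquad
\Pi(y)=e^{-\ip\rho y}\prod_{\gamma>0\text{ real}}(1-e^{-\ip\gamma y}),\qquad G=\Phi/\Pi.
\]
The sum and the product converge locally uniformly, because the vectors $w\rho$ and $\gamma$ are lattice points within bounded distance of $\overline\cC$. Both functions are anti-invariant under $W$.

The zeros of $\Pi$ are simple and lie along the hyperplanes $\ip\gamma y\in2\pi i\Z$. The function $\Phi$ vanishes there, by anti-invariance and $2\pi iL$-periodicity. So $G$ is holomorphic. The denominator identity gives $G=e^{-F}$ over $\Omega$.

Let $y_0\in\partial\Omega$. By Lemma \ref{lem:away}, $y_0\in\cC$. The power series $u\mapsto F(y_0-\rho\log u)$ has nonnegative coefficients and radius of convergence $1$. By Pringsheim's theorem, $G(y_0)=0$.

\subsection{The zero is simple}
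\begin{lemma}\label{lem:simple}
For $y_0\in\partial\Omega$, the gradient $\nabla G(y_0)$ lies in $\cC$.
\end{lemma}
\begin{proof}
Gradients and the Laplacian $\Box$ are taken with respect to $\ip\cdot\cdot$. Let $\nu\ge1$ be the order of $G$ at $y_0$. Choose $e\in\cC$ that is not a zero of the leading homogeneous term of $G$, and that lies on no mirror through $y_0$. Put $y_t=y_0+te$.

The function $t\mapsto\nabla G(y_t)/G(y_t)$ has a simple pole at $0$. Differentiating its Laurent series, we find $\xi\in\overline\cC$ with $\ip\xi e=1$ and
\begin{equation}\label{eq:mom}
\sum f_\alpha\,\alpha\,e^{-\ip\alpha{y_t}}=\frac{\nu\xi}t+O(1),\qquad
\sum f_\alpha\ip\alpha e\,\alpha\,e^{-\ip\alpha{y_t}}=\frac{\nu\xi}{t^2}+O(1).
\end{equation}

For $y\in\Omega$, convexity gives $F(y)\ge\ip{\nabla F(y_t)}{y-y_t}$. Letting $t\to0$ gives $\ip\xi y\ge\ip\xi{y_0}>0$. If $\xi$ were null, then \eqref{eq:contains} would put $\varepsilon e+T\xi$ in $\Omega$ for every $\varepsilon>0$ and large $T$. That contradicts the last inequality, so $|\xi|>0$.

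The vector $\alpha-\ip\alpha e\xi$ is orthogonal to $e$, so it has nonpositive square for $\ip\cdot\cdot$. Hence
\[
\ip\alpha\alpha\le2\ip\alpha e\ip\alpha\xi-\ip\alpha e^2|\xi|^2.
\]
Summing this against \eqref{eq:mom} gives
\begin{equation}\label{eq:up}
\Box F(y_t)\le\nu|\xi|^2t^{-2}+O(1).
\end{equation}

For a bound in the other direction, substitute $\Phi=\Pi e^{-F}$ into $\Box\Phi=|\rho|^2\Phi$:
\[
\Box F=\ip{\nabla F}{\nabla F}-2\ip{\nabla\log\Pi}{\nabla F}+\Box\Pi/\Pi-|\rho|^2.
\]
Since $\Box\Pi$ is anti-invariant, $\Box\Pi/\Pi$ is bounded near $y_0$. Also $\nabla\log\Pi=\sum\gamma/\ip\gamma y+O(1)$, where the sum is over the positive real roots orthogonal to $y_0$.

The reflection in $\gamma$ is $y\mapsto y+\ip\gamma y\gamma$. It preserves the convex function $F$, so $\ip\gamma y\ip\gamma{\nabla F(y)}\le0$. Each mirror therefore contributes a nonnegative term to $\Box F$, and
\[
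\Box F(y_t)\ge\nu^2|\xi|^2t^{-2}-O(t^{-1}).
\]
Comparison with \eqref{eq:up} gives $\nu=1$. Then $\nabla G(y_0)$ is a positive multiple of $\xi$.
\end{proof}

\begin{lemma}\label{lem:aper}
If $y_0\in\partial\Omega$, $\theta\in L_\R$ and $G(y_0+i\theta)=0$, then $\theta\in2\pi L^*$.
\end{lemma}
\begin{proof}
Put $y_t=y_0+t\rho$. By Lemma \ref{lem:simple}, the ratio $|G(y_t+i\theta)|/G(y_t)$ stays bounded as $t\downarrow0$. Taking logarithms and using monotone convergence, we get
\begin{equation}\label{eq:cos}
\sum\mult(\alpha)e^{-\ip\alpha{y_0}}(1-\cos\ip\alpha\theta)<\infty,
\end{equation}
where the sum is over the positive imaginary roots.

Suppose that $\theta\notin2\pi L^*$. Let $S$ be the set of real roots $\gamma$ with $\ip\gamma\theta\notin2\pi\Z$. It contains a simple root. The reflection in a simple root outside $S$ preserves $S$, so that root lies in the span of $S$ or is orthogonal to it. As the diagram is connected, $S$ spans $L_\R$. Fix a finite spanning subset $S_0=-S_0$.

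For each positive imaginary root $\alpha$, choose $\gamma\in S_0$ with $(\alpha,\gamma)<0$. By $\mathfrak{sl}_2$ theory, $\alpha+\gamma$ is a positive imaginary root and $\mult(\alpha+\gamma)\ge\mult\alpha$. At least one of $1-\cos\ip\alpha\theta$ and $1-\cos\ip{\alpha+\gamma}\theta$ exceeds a fixed positive constant. So \eqref{eq:cos} implies that $F(y_0)<\infty$. This contradicts $G(y_0)=0$.
\end{proof}

\subsection{Curvature and coefficients}
For $y\in L_\R$, define $\tilde g(y)$ by $y+\tilde g(y)\rho\in\partial\Omega$. This function is convex. By Lemma \ref{lem:simple}, it is real analytic on all of $L_\R$.

Let $\tilde F_H$ be the part of $F$ of height $\ip\alpha\rho=H$. Let $y_0$ range over a compact subset of $\partial\Omega$, and let $\theta\in L_\R$. The function $u\mapsto G(y_0+i\theta-\rho\log u)$ is holomorphic in a disc of fixed radius greater than $1$. By Lemmas \ref{lem:simple} and \ref{lem:aper}, it has no zero in $|u|\le1$ unless $\theta\in2\pi L^*+\R\rho$. For $\theta=0$, its only zero there is the simple zero $u=1$.

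By compactness and the residue theorem, uniformly in $y_0$,
\begin{equation}\label{eq:qp}
H\tilde F_H(y_0+i\theta)=e^{H\tilde g(y_0+i\theta)}+O(e^{-cH})\qquad\text{for small }\theta.
\end{equation}
In the same way, $H\tilde F_H(y_0+i\theta)=O(e^{-cH})$ when $\theta$ stays away from $2\pi L^*+\R\rho$.

\begin{lemma}\label{lem:curv}
The Hessian $\tilde g''$ is positive definite on $L_\R/\R\rho$.
\end{lemma}
\begin{proof}
Let $y_0\in\partial\Omega$ and $e\notin\R\rho$. The analytic function $z\mapsto\tilde g(y_0+ze)$ is not affine, since $\overline\cC$ contains no line. So it has an expansion $a_1z+a_mz^m+\cdots$ with $m\ge2$ and $a_m\ne0$.

Give the roots of height $H$ probabilities proportional to $f_\alpha e^{-\ip\alpha{y_0}}$. Translate $-\ip\alpha e$ by $-a_1H$ and divide by $H^{1/m}$. By \eqref{eq:qp}, the characteristic function of this variable tends to $\exp(a_m(iz)^m)$. By L\'evy's continuity theorem, the limit is a characteristic function. A characteristic function that is $1+o(z^2)$ at the origin is constant. Hence $m=2$, and $a_2>0$ by convexity.
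\end{proof}

\begin{proposition}\label{prop:bulk}
The function $\psi$ is real analytic and $\cA>0$ on $\cC$. As $|\alpha|\to\infty$, we have $f_\alpha\sim\cA(\alpha)e^{\psi(\alpha)}$, uniformly on compact sets of directions in $\cC$.
\end{proposition}
\begin{proof}
For $\xi\in\cC$, the infimum in \eqref{eq:psi} is attained at some $y_0\in\partial\Omega$. With $H=\ip\xi\rho$, we have $\psi(\xi)=\min_y(\ip\xi y+H\tilde g(y))$. By Lemma \ref{lem:curv} and the implicit function theorem, $y_0$ is unique and depends analytically on $\xi$. On the hyperplane of height zero, $-\psi''=(H\tilde g'')^{-1}$.

Take $\xi=\alpha$ and apply Fourier inversion on the torus $L_\R/(2\pi L^*+\R\rho)$. By the choice of $y_0$, the phase is stationary at $\theta=0$. So \eqref{eq:qp} and Laplace's method give
\[
f_\alpha e^{-\psi(\alpha)}\sim H^{-1}\det(2\pi H\tilde g'')^{-1/2}.
\]
By \eqref{eq:A2}, the right side is $\cA(\alpha)$.
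\end{proof}

\section{Putting it all together}
\begin{proof}[Proof of Theorem \ref{thm:asym}]
By Weyl invariance we may take $\alpha$ reduced. Removing neighbourhoods of the finitely many cusps from $\cF$ leaves a compact set of directions in $\cC$. Propositions \ref{prop:cusp} and \ref{prop:bulk} therefore give $f_\alpha\sim\cA(\alpha)e^{\psi(\alpha)}$ and $\cA(\alpha)\asymp|\alpha|^{-(r+1)/2}$.

Together with \eqref{eq:crude} for bounded norms, this gives $\mult\alpha=O(e^{\psi(\alpha)})$. Hence $f_\alpha-\mult\alpha=O(|\alpha|e^{\psi(\alpha)/2})$. This is negligible, because $\psi(\alpha)\ge c|\alpha|$ by Lemma \ref{lem:away}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In our notation, the Hardy--Ramanujan formula reads
\begin{equation}\label{eq:HR}
p_n(N)\sim(\kappa/2\pi)^{(n+1)/2}|\alpha|^{-(n+3)/2}e^{\kappa|\alpha|}.
\end{equation}
So Theorem \ref{thm:asym} gives $R(\alpha)\asymp e^{\psi(\alpha)-\kappa|\alpha|}$.

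At a cusp with $k\ge2$, \eqref{eq:g} shows that $\psi(\alpha)/|\alpha|\to\pi\sqrt{\mathsf c_k/3k}<\kappa$. This proves (iii) for such cusps.

At a cusp with $k=1$, the algebra is $X_n^{++}$ and
\[
g_0=\frac{n\pi^2/6+\zeta^2/2}\beta-\frac{n\beta}{24}-\frac12\log\Delta.
\]
Put $\beta=\pi\sqrt{n\ell/6d}$. As $d/\ell\to\infty$, minimizing gives
\begin{align}
\psi(\alpha)&=\kappa\sqrt{|\alpha|^2+2(1-n/24)\ell^2}-\tfrac\ell2\log\Delta+O(\ell e^{-c/\beta})\notag\\
&=\kappa|\alpha|-\tfrac\ell2\log\Delta+(1-n/24+o(1))\ell\beta.\label{eq:psicusp}
\end{align}
In lattice coordinates, $\det g''\sim\kappa^2\beta^{-n-3}/\Delta$. By \eqref{eq:cuspasym} and \eqref{eq:HR},
\begin{equation}\label{eq:ratio}
R(\alpha)=(1+o(1))\,\Delta^{-(\ell-1)/2}\exp\bigl((1-n/24+o(1))\ell\beta\bigr).
\end{equation}
If $\Delta\ge2$, this is less than $1$ for all $\ell\ge2$ once $d/\ell$ is large. That completes (iii). If $\Delta=1$, the algebra is $E_{10}$, and \eqref{eq:psicusp} gives $\psi>\kappa|\cdot|$ near the cusp. That proves (ii).

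Finally consider $A_1^{++}$. Legros's theorem \cite[Theorem 1.1]{Leg} states that $R\le1$, so $\omega\ge0$ on $\cC$. Suppose that $\omega(\xi)=0$ for some $\xi$. Then $\omega'(\xi)=0$ and $\omega''(\xi)\ge0$, so $-\psi''(\xi)\ge\kappa/|\xi|$ on $\xi^\perp$. Since $|\det A|=2$,
\[
\cA(\xi)\ge\sqrt2\,(\kappa/2\pi)|\xi|^{-2}.
\]
Choose roots $\alpha_m$ within bounded distance of $m\xi$. Then $\omega(\alpha_m)=O(1/m)$, and Theorem \ref{thm:asym} with \eqref{eq:HR} gives $\liminf R(\alpha_m)\ge\sqrt2$. This contradicts $R\le1$. Hence $\omega>0$ on $\cC$.

By homogeneity, $\omega\asymp\ell$ on compact sets of reduced directions. Near the unique cusp, $\omega\sim\frac\ell2\log2$ by \eqref{eq:psicusp}. Consequently $R\to0$ when $\ell\to\infty$. For fixed $\ell$, \eqref{eq:ratio} gives $R\to2^{-(\ell-1)/2}$. This proves (i).
\end{proof}

\begin{remark}\label{rem:sharp}
The coefficient extraction behind \eqref{eq:ratio} uses only the affine level decomposition, so it applies to $A_n^{++}$ for each fixed $n$. At level two it gives $R(\alpha)\to(n+1)^{-1/2}$ as $d\to\infty$. The factor $3/\sqrt n$ in Theorem \ref{thm:rank} is therefore optimal up to the constant.
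\end{remark}

\end{document}
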